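# Exact size, number and density profile of the clusters formed by atoms with Lennard-Jones and harmonic pair interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pair potential proposed for the hydrogen atoms of the KIO$_3\cdot$HIO$_3$ crystal, a Lennard-Jones term plus a weak harmonic term $\kappa r^2$ of long range $\Lambda$, is studied without assuming that clusters exist. The model is solved to leading order as $\kappa\to0$, at every temperature and chemical potential, both in the continuum and on a lattice. It is proved that, with overwhelming probability, all but a small fraction of the atoms gather in separated clusters, whose number per unit volume is the close-packing value $\sqrt2/\Lambda^3$. A cluster holds $m\kappa^{-3/5}$ atoms. The coefficient $m$ and the density profile are expressed exactly through the pressure of the Lennard-Jones system. Closed formulas follow at low fugacity and, on a lattice, at low temperature. On the cubic lattice the cluster size is shown to undergo a first-order jump.

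**PACS:** 05.20.-y Classical statistical mechanics; 05.50.+q Lattice theory and statistics; 36.40.-c Atomic and molecular clusters

**Key words:** statistical mechanics, clusters, hydrogen structures, harmonic interaction, sphere packing

## 1. Statement of the problem

This work concerns the cluster model that Krasnoholovets [1] introduced for the hydrogen atoms of $\delta$-KIO$_3\cdot$HIO$_3$. With distances in units of the lattice constant, its pair potential is

$$W(x)=\epsilon\left(|x|^{-12}-|x|^{-6}\right)+\kappa|x|^2,\qquad \kappa=\tfrac12\gamma\,\delta g^2. \tag{1}$$

Here $\gamma$ is an elasticity constant and $\delta g$ is a vibration amplitude. The harmonic term is meant to act at distances well below a large range $\Lambda$. The central formula of Ref. [1] gives the number of atoms in a cluster as

$$\mathcal N=\left(\frac{11}{720}\,\frac{\epsilon}{\gamma\,\delta g^2}\right)^{3/5}. \tag{2}$$

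Formula (2) comes from the saddle-point method of Refs. [2–4]. That method takes the clusters as given and treats them as identical, uniformly filled balls. It neglects their mutual interaction and leaves their number undetermined. The fugacity term is then dropped, so that neither the temperature nor the chemical potential appears in (2).

Several related results are known. For weak long-range forces, Lebowitz and Penrose [5] derived van der Waals theory, and Gates and Penrose [6] obtained a variational formula for the free energy. Likos and co-workers [7,8] predicted by density functional theory that certain bounded potentials form crystals of clusters. Sütő [9] proved that in the ground states of penetrable spheres the particles pile up on a close-packed lattice. Jansen, König and Metzger [10] determined cluster size distributions as the temperature and the density vanish together. To our knowledge, neither the existence of large clusters nor their size has been established for the potential (1).

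We derive both from the Gibbs distribution at any fixed temperature. Let $p(\nu)$ be the pressure of the system without the harmonic term, at chemical potential $\nu$. The replacement for (2), at chemical potential $\mu$, is

$$\boxed{\;\mathcal N\simeq A'(\nu)^{2/5}\,\kappa^{-3/5},\qquad \mu=\nu+\frac{3A(\nu)}{2A'(\nu)},\qquad A(\nu)=\int_{\mathbb R^3}p(\nu-|y|^2)\,dy.\;} \tag{3}$$

If there are several roots $\nu$, a maximum principle selects among them. No knowledge of the Lennard-Jones phase diagram is needed.

Three ideas are borrowed. Averaging over shifted partitions is a standard device, see for instance Ref. [11]. Lemma 2 is a form of the local density approximation [12,13], proved here in the version we need. The passage from a quadratic penalty to a packing problem is in the spirit of Refs. [9,14].

## 2. The model and the equation for the cluster size

We set $k_{\rm B}=1$ and $\beta=1/T$. Let $\lambda$ be Lebesgue measure on $\mathbb R^3$, or the counting measure of a Bravais lattice with $\rho_0$ sites per unit volume. In the continuum put $\rho_0=1$. On the lattice coincident atoms have infinite energy, which gives the lattice gas of Ref. [1]. For configurations $X=(x_1,\dots,x_n)$ write $|X|=n$ and

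$$\int dX=\sum_{n\ge0}\frac1{n!}\int\lambda(dx_1)\cdots\lambda(dx_n).$$

The energy is $H=H_v+H_w$, where $H_v=\sum_{i<j}v(x_i-x_j)$ and $H_w$ is defined in the same way from

$$w(x)=\kappa|x|^2\chi(|x|/\Lambda). \tag{4}$$

Ref. [1] does not say how the harmonic term ends, so we allow a general cutoff. The function $\chi:[0,\infty)\to[0,1]$ is nonincreasing, $\chi(0+)=1$, and $\chi(t)>0$ exactly when $t<1$. The results do not depend on its shape.

The even potential $v$ is required to satisfy, for some $s>3$ and $r_0>0$,

$$v(x)\ge-C(1+|x|)^{-s},\qquad v(x)\le0\quad\text{for }|x|\ge r_0. \tag{5}$$

It must also be superstable: for some $\alpha>0$ and $B\ge0$,

$$\bar H_v(X):=H_v(X)+B|X|\ \ge\ \alpha\sum_{z\in\mathbb Z^3}n_z^2, \tag{6}$$

where $n_z$ is the number of atoms in $z+[0,1)^3$. The Lennard-Jones potential has these properties [15,16].

The natural length and atom number are $\ell=\kappa^{-1/5}$ and $M=\ell^3=\kappa^{-3/5}$. We let $\Lambda$ depend on $\kappa$ in any way such that

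$$\kappa\to0,\qquad \Lambda/\ell\to\infty,\qquad (\ln\Lambda)/M\to0. \tag{7}$$

The symbol $o(1)$ refers to this limit, and constants $C$ do not depend on $\kappa$.

For cubes $\Delta$ of side $b$, the limit

$$p(\nu)=\lim_{b\to\infty}\frac1{\beta b^3}\ln\int_{X\subset\Delta}dX\,e^{-\beta(H_v-\nu|X|)} \tag{8}$$

exists uniformly in the position of $\Delta$. It is convex and obeys $0<p(\nu)\le Ce^{\beta\nu}$ [15]. Hence $p'$ exists off a countable set, is positive and nondecreasing, and is at most $Ce^{\beta\nu}$. It follows that

$$A'(\nu)=\int p'(\nu-|y|^2)\,dy$$

is continuous and increases strictly from $0$ to $\infty$. For $m>0$ define

$$\varphi(m)=\min_\nu\left[(\mu-\nu)m+m^{-3/2}A(\nu)\right]. \tag{9}$$

The minimum is attained at the unique $\nu(m)$ with $A'(\nu)=m^{5/2}$. Since $\nu(m)$ is continuous, $\varphi$ is differentiable, and $\varphi'(m)=\mu-\nu-3A/(2A')$ at $\nu=\nu(m)$.

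As $m\to0$ we have $\nu(m)\to-\infty$, so $\varphi(m)>0$ for small $m$. The trial value $\nu=\frac52T\ln m$ gives $\varphi(m)\le m(\mu+C-\frac52T\ln m)$. Thus $\varphi(0+)=0$, and $\varphi(m)/m\to-\infty$ as $m\to\infty$. Therefore

$$\Phi(\mu)=\max_{m>0}\varphi(m)>0 \tag{10}$$

is attained on a compact set $\mathcal M\subset(0,\infty)$. Each $m\in\mathcal M$ gives a solution $\mathcal N=mM$ of (3).

The function $\varphi(m)-\mu m$ does not involve $\mu$. So $\Phi$ is convex, and its subdifferential is the convex hull of $\mathcal M$. In particular, $\mathcal M$ is the single point $\Phi'(\mu)$ for all but countably many $\mu$.

The density profile belonging to $m$ is

$$\rho_m(y)=p'\big(\nu(m)-m|y|^2\big),\qquad \int\rho_m=m. \tag{11}$$

Fix $\eta\in(0,1)$ and a continuous function $f$ of compact support. Call a nonempty configuration $Y$, with centre of mass $\bar x$, *regular* if for some $m\in\mathcal M$

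$$\left|\frac{|Y|}M-m\right|<\eta,\qquad \left|\frac1M\sum_{x\in Y}f\Big(\frac{x-\bar x}\ell\Big)-\int f\rho_m\right|<\eta. \tag{12}$$

Let $Z=\int dX\,e^{-\beta(H-\mu|X|)}$ be the statistical sum in a cubic box of side $L$, and put $K_0=\sqrt2\,L^3/\Lambda^3$.

**Theorem.** *Fix $T>0$, $\mu\in\mathbb R$, $\eta$ and $f$. There are $c_*,R_0>0$ such that the following holds for all sufficiently small $\kappa$ in (7) and all $L\ge R_0\Lambda$.*

*(i) $\left|(\beta MK_0)^{-1}\ln Z-\Phi(\mu)\right|\le\eta$.*

*(ii) With Gibbs probability at least $1-e^{-c_*MK_0}$, the configuration can be partitioned into $X_0,X_1,\dots,X_K$ so that*

- *$|K-K_0|\le\eta K_0$ and $|X_0|\le\eta MK_0$;*
- *each of $X_1,\dots,X_K$ is regular and has diameter at most $\eta\Lambda$;*
- *any two of $X_1,\dots,X_K$ are at distance at least $(1-\eta)\Lambda$.*

Sections 3 and 4 contain the proof.

## 3. The statistical sum of one cluster

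Divide space by a cubic grid of side $a\ge1$, and let $\langle\cdot\rangle$ denote the average over its uniformly distributed shift. Two points at distance $r$ fall into different cubes with probability at most $\min(1,\sqrt3\,r/a)$.

**Lemma 1.** *There is a function $\tau(a)\to0$, $a\to\infty$, such that for every $X$*

$$\Big\langle\sum_Q\bar H_v(X\cap Q)\Big\rangle\le(1+\tau(a))\,\bar H_v(X), \tag{13}$$

*where $Q$ runs over the cubes of the grid.*

*Proof.* Cutting a bond raises the energy only if $v<0$ on that bond. By (5), the mean increase is at most

$$C\sum_{z,z'}n_zn_{z'}\,(1+|z-z'|)^{-s}\min\Big(1,\frac{1+|z-z'|}a\Big).$$

Use $2n_zn_{z'}\le n_z^2+n_{z'}^2$ and (6). The remaining sum over $z-z'$ tends to zero by dominated convergence, because $s>3$. ∎

**Lemma 2.** *Let $u(y)=\nu-m|y|^2+f_1(y)$, with $m>0$ and $f_1$ bounded and continuous. For $0<D\le\infty$ put*

$$\Xi_D[u]=\int dX\,\exp\Big[-\beta H_v(X)+\beta\sum_iu\Big(\frac{x_i-x_0}\ell\Big)\Big],$$

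*where all atoms satisfy $|x_i-x_0|<D\ell$. Then, uniformly in $x_0$,*

$$(\beta M)^{-1}\ln\Xi_D[u]\to\int_{|y|<D}p(u(y))\,dy. \tag{14}$$

*Proof.* Let $p_b^+$ and $p_b^-$ be the supremum and infimum, over positions of $\Delta$, of the expression under the limit in (8). They are continuous and nondecreasing in $\nu$, lie between $0$ and $Ce^{\beta\nu}$, and tend to $p$.

Apply Lemma 1 to a grid of side $b$, and write $1-\theta=(1+\tau(b))^{-1}$. Let $u_\Delta$ be the supremum of $u((x-x_0)/\ell)$ on $\Delta$. By Jensen's inequality, $\Xi_D[u]$ is at most the shift average of a product over the cubes that meet the ball. By Hölder's inequality, each factor obeys

$$\int_{X\subset\Delta}dX\,e^{-\beta(1-\theta)\bar H_v+\beta(u_\Delta+B)|X|}\le\exp\Big\{\beta b^3\big[p_b^+(u_\Delta)+C\theta e^{\beta u_\Delta}\big]\Big\}.$$

The exponents form a Riemann sum of mesh $b/\ell$, with a Gaussian majorant. Letting $\ell\to\infty$ and then $b\to\infty$ gives the upper bound.

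For the lower bound it suffices to take $D<\infty$. Confine the atoms to cubes of side $b$ inside the ball, separated by corridors of width $r_0$. Different cubes interact nonpositively, so the lower limit in (14) is at least $(1+r_0/b)^{-3}\int_{|y|<D}p_b^-(u)$. Let $b\to\infty$. ∎

For $u=\nu(m)-m|y|^2$, the level sets of $u$ have measure zero. Dominated convergence then gives

$$\frac d{dt}\Big|_{t=0}\int_{|y|<D}p(u+tf_1)\,dy=\int_{|y|<D}f_1\rho_m\,dy. \tag{15}$$

Now let all pairs interact harmonically, without cutoff. Put

$$U=\sum_{i<j}|x_i-x_j|^2,\qquad G=H_v+\kappa U,\qquad \bar G=G+B|X|\ge\kappa U,\qquad \bar\mu=\mu+B.$$

For $n$ atoms and any point $x_0$,

$$U=n\sum_i|x_i-x_0|^2-n^2|\bar x-x_0|^2. \tag{16}$$

In the rest of this section, $Q$ is any cube of side $\Lambda$. We first need a rough bound on

$$\hat z_n=\sup_Q\int_{X\subset Q,\ |X|=n}dX\,e^{-\beta(\bar G/2-\bar\mu n)}.$$

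**Lemma 3.** *There is $C_1\ge1$ such that, for $n\ge1$ and $m=n/M$,*

$$\hat z_n\le C_1\Lambda^3\big(C_1m^{-5/2}\big)^{n-1}. \tag{17}$$

*Proof.* Some atom $i$ satisfies $\sum_j|x_j-x_i|^2\le2U/n$. Sum over the $n$ choices of $i$ and integrate over the other atoms. Each of them contributes at most

$$\int_{x\ne x_i}\lambda(dx)\,e^{-\beta\kappa n|x-x_i|^2/4}\le C(\kappa n)^{-3/2}=Cn\,m^{-5/2}.$$

This holds on the lattice too, because the site $x_i$ is excluded. Thus $\hat z_n\le C\Lambda^3e^{\beta\bar\mu n}(Cm^{-5/2})^{n-1}n^n/n!$, and $n^n/n!\le e^n$. ∎

Fix $m_1>1+\max\mathcal M$ with $C_1m_1^{-5/2}\le e^{-1}$. Since $\ln\Lambda=o(M)$, Lemma 3 gives for small $\kappa$

$$\sum_{n\le m_0M}\hat z_n\le e^{M(\omega(m_0)+o(1))},\qquad \sum_{n>m_1M}e^{n/2}\hat z_n\le1,\qquad \sum_n\hat z_n\le e^{C_2M}, \tag{18}$$

where $\omega(m_0)\to0$ as $m_0\to0$.

For a class $\mathcal A$ of configurations, define

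$$\mathcal Z(\mathcal A)=\sup_Q\int_{X\subset Q,\ X\in\mathcal A}dX\,e^{-\beta(G-\mu|X|)}.$$

**Lemma 4.** *(a) The upper limit of $(\beta M)^{-1}\ln\mathcal Z(\mathcal A)$ is at most $\Phi$ for the class of all configurations. It is strictly less than $\Phi$ for the class of irregular ones.*

*(b) For each $\sigma>0$ there is $D<\infty$ such that, for small $\kappa$, the integral of $e^{-\beta(G-\mu|X|)}$ over configurations in any ball of radius $D\ell$ is at least $e^{\beta M(\Phi-\sigma)}$.*

*Proof.* (a) The $n$-atom term is at most $\hat z_n$. By (18), only the $O(M)$ values $n\le m_1M$ matter. The upper limit is therefore attained along a sequence of single terms with $n/M\to m\in[0,m_1]$. If $m=0$, it is at most $0<\Phi$ by (18).

Let $m>0$ and $\nu=\nu(m)$. There is a point $x_0\in\mathbb Z^3$ within distance $1$ of $\bar x$, and at most $(\Lambda+3)^3=e^{o(M)}$ such points can occur. Put $y_i=(x_i-x_0)/\ell$. By (16), for any $m'<m$ and small $\kappa$,

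$$\kappa U\ge m'\sum_i|y_i|^2-\kappa n^2,\qquad \kappa n^2=O(M^{1/3}).$$

Hence the term is at most

$$e^{o(M)}\,e^{\beta(\mu-\nu)n}\,\sup_{x_0}\Xi_\infty\big[\nu-m'|y|^2\big].$$

Apply Lemma 2 and let $m'\uparrow m$. The upper limit is at most $\varphi(m)$, which is less than $\Phi$ unless $m\in\mathcal M$.

If $m\in\mathcal M$, an irregular configuration eventually violates the second inequality in (12) for this $m$. By uniform continuity of $f$, it then satisfies $|\sum_if(y_i)-M\int f\rho_m|\ge\eta M/2$. Insert the exponential Chebyshev bound with parameter $\pm\beta t$ and repeat the argument. The upper limit is at most

$$\max_\pm\Big[(\mu-\nu)m+\int p(\nu-m|y|^2\pm tf)\,dy\mp t\int f\rho_m\Big]-\frac{t\eta}2.$$

By (15), this equals $\Phi-t\eta/2+o(t)$ as $t\downarrow0$. It is less than $\Phi$ for small $t>0$.

(b) Take $m\in\mathcal M$, $\nu=\nu(m)$ and $u=\nu-m|y|^2$. Put $m_D=\int_{|y|<D}\rho_m$, so that $m_D<m$ and $m_D\to m$ as $D\to\infty$.

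Consider the probability measure whose normalization is $\Xi_D[u]$. By (14), (15) with $f_1=1$, and Chebyshev's inequality, $n/M\to m_D$ in probability. So the event $2m_D-m\le n/M\le m$ eventually has probability at least $\frac12$.

On this event (16) gives $\kappa U\le m\sum_i|y_i|^2$. The required integral is therefore at least

$$\tfrac12\,\Xi_D[u]\,\exp\big\{\beta M\big[(\mu-\nu)m-2|\mu-\nu|(m-m_D)\big]\big\}.$$

Apply Lemma 2 and take $D$ large. ∎

## 4. Clusterization of the whole system

By Lemma 4(a), we can fix $c>0$ with $c\le\min(1,T/2)$ and $2c<\Phi$ such that the upper limit for irregular configurations is less than $\Phi-2c$. The other constants are chosen in this order.

1. Take $\sigma\in(0,1)$ with $(2\Phi+5)\sigma\le c\eta/(8m_1)$.
2. Take $\theta\in(0,1)$ with $\theta C_2\le\beta\sigma/2$.
3. Take $0<h\le\min(\sigma,\eta)/20$ with $\chi(2h)>1-\theta/2$.
4. Take $0<m_0\le\eta h^3/2$ with $\omega(m_0)<\beta\sigma h^3$, and put $\Gamma=2(\Phi+3)/m_0^2$.

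After that, $\kappa$ is taken small and $L/\Lambda$ large.

**Lower bound.** Take $D$ from Lemma 4(b). Place balls of radius $D\ell$ on a face-centred cubic lattice with nearest-neighbour distance $\Lambda+2D\ell$. At least $(1-\sigma)K_0$ of them fit into the box. Between different balls $w=0$ and $v\le0$, while inside a ball $H\le G$. Hence

$$Z\ge\exp\big\{\beta MK_0\,[\Phi-(\Phi+1)\sigma]\big\}. \tag{19}$$

**Reduction to cubes.** Use a grid of side $a=h\Lambda$, and let $n_Q=|X\cap Q|$. Call two distinct cubes *neighbours* if their centres are at most $(1-3h)\Lambda$ apart. Define

$$\Pi=\frac\Gamma M\sum_{\{Q,Q'\}\ \text{neighbours}}n_Qn_{Q'},\qquad \mathcal H=\sum_Q\Big[\big(1-\tfrac\theta2\big)\bar G(X\cap Q)-\bar\mu n_Q\Big]+\Pi.$$

The term $\Pi$ penalizes a cluster even when the grid merely cuts it in two. The next lemma shows that this cost is negligible on average.

**Lemma 5.** *For small $\kappa$ and every $X$, $\ H(X)-\mu|X|\ge\langle\mathcal H(X)\rangle$.*

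*Proof.* Put $\bar H=\bar H_v+H_w$. Inside a cube, $w(x)\ge\chi(2h)\kappa|x|^2$. Since $w\ge0$ and $\bar H_v\ge0$, Lemma 1 gives

$$\chi(2h)\Big\langle\sum_Q\bar G(X\cap Q)\Big\rangle\le(1+\tau(a))\,\bar H(X).$$

A pair of atoms contributes to $\Pi$ only if the grid separates it and its distance $r$ is at most $(1-h)\Lambda$. Its mean contribution is thus at most

$$\frac{\sqrt3\,\Gamma\ell}{h\Lambda}\cdot\frac{r/\ell}{M}.$$

If $r\ge\ell$, the second factor is at most $\kappa r^2\le w/\chi(1-h)$. If $r<\ell$, it is at most $1/M$, and by (6) the number of such pairs is at most $C\ell^3\sum_zn_z^2\le CM\bar H_v$. Consequently

$$\langle\Pi\rangle\le C\,(\ell/\Lambda)\,\bar H=o(1)\,\bar H.$$

Because $(1-\theta/2)/\chi(2h)<1$, the two estimates give $\langle\mathcal H\rangle+\bar\mu|X|\le\bar H$ for small $\kappa$. ∎

By Jensen's inequality,

$$e^{-\beta(H-\mu|X|)}\le\big\langle e^{-\beta\mathcal H}\big\rangle. \tag{20}$$

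It remains to estimate $e^{-\beta\mathcal H}$ for a fixed position of the grid.

**Classification of the cubes.** At most $K_0/h^3$ cubes meet the box. Call a cube *light* if $n_Q\le m_0M$, and *heavy* otherwise. The heavy cubes are of three types:

- $k_c$ *crowded* cubes, which have a heavy neighbour;
- $k_r$ uncrowded cubes whose content is regular;
- $k_i$ uncrowded cubes whose content is irregular.

The centres of uncrowded heavy cubes are more than $(1-3h)\Lambda$ apart. By Hales' theorem [17], a cube of side $L'$ contains at most $(\sqrt2+\varepsilon')(L'/d)^3$ points at mutual distances at least $d$, where $\varepsilon'\to0$ as $L'/d\to\infty$. Hence

$$k_r+k_i\le K_1:=(1-4h)^{-3}K_0\le\big(1+\min(\sigma,\eta)\big)K_0. \tag{21}$$

Let $N_{\rm big}$ be the number of atoms in cubes with $n_Q>m_1M$. Such cubes are never regular. We measure the departure from the ideal arrangement by

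$$J=M(K_1-k_r+k_c)+N_{\rm big}\ \ge\ M(k_i+k_c)+N_{\rm big}. \tag{22}$$

**Weights of the cubes.** Give each cube the weight $\exp\{-\beta[(1-\theta/2)\bar G-\bar\mu n_Q]\}$, multiplied by $e^{\beta cn_Q}$ if $n_Q>m_1M$. We have

$$(1-\theta/2)\bar G-\bar\mu n=(1-\theta)(G-\mu n)+\theta\,(\bar G/2-\bar\mu n).$$

By Hölder's inequality and (18), the configurations of a class $\mathcal A$ with $n_Q\le m_1M$ have total weight at most $\mathcal Z(\mathcal A)^{1-\theta}e^{\theta C_2M}$. Those with $n_Q>m_1M$ have total weight at most $1$, since $\beta c\le\frac12$. Lemma 4(a) and (18) now bound the total weights of light, regular and irregular contents by

$$e^{\beta M\sigma h^3},\qquad e^{\beta M(\Phi+\sigma)},\qquad e^{\beta M(\Phi-c+\sigma)}, \tag{23}$$

respectively.

Moreover, $\Pi\ge\frac12\Gamma m_0^2Mk_c=(\Phi+3)Mk_c$. Share this penalty equally among the crowded cubes. Each of them then has total weight at most $2e^{\beta M(\sigma-3)}\le e^{-\beta cM}$.

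For a given assignment of types to the cubes, the integral of $e^{-\beta\mathcal H+\beta cJ}$ is bounded by the product of these weights and $e^{\beta cM(K_1-k_r+k_c)}$. Its logarithm, divided by $\beta M$, is at most

$$
\begin{aligned}
&\sigma K_0+(\Phi+\sigma)k_r+(\Phi-c+\sigma)k_i-ck_c+c(K_1-k_r+k_c)\\
&\qquad=\sigma K_0+(\Phi-c+\sigma)(k_r+k_i)+cK_1\ \le\ \sigma K_0+(\Phi+\sigma)K_1.
\end{aligned}
$$

There are at most $4^{K_0/h^3}\le e^{\beta M\sigma K_0}$ assignments. Using (21), we obtain for every position of the grid

$$\int dX\,e^{-\beta\mathcal H+\beta cJ}\le\exp\big\{\beta MK_0\,[\Phi+(\Phi+4)\sigma]\big\}. \tag{24}$$

Since $J\ge0$, inequalities (19), (20) and (24) prove part (i).

**The partition into clusters.** Suppose that $J\le\eta MK_0/(4m_1)$ for some position of the grid. Take the contents of the $k_r$ uncrowded regular cubes as $X_1,\dots,X_K$.

By (21) and (22), $|K-K_0|\le\eta K_0$. The diameters are at most $\sqrt3\,h\Lambda$, and the mutual distances are at least $(1-5h)\Lambda$. The light cubes hold at most $m_0MK_0/h^3\le\eta MK_0/2$ atoms. The other discarded cubes hold at most $m_1M(k_i+k_c)+N_{\rm big}\le m_1J\le\eta MK_0/4$ atoms. This is the partition required in (ii).

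Thus, on the event $\mathcal B$ that no such partition exists, $J>\eta MK_0/(4m_1)$ for every position of the grid. By (20) and (24),

$$\int_{\mathcal B}dX\,e^{-\beta(H-\mu|X|)}\le\exp\Big\{\beta MK_0\Big[\Phi+(\Phi+4)\sigma-\frac{c\eta}{4m_1}\Big]\Big\}. \tag{25}$$

Dividing by (19) proves (ii) with $c_*=\beta c\eta/(8m_1)$. ∎

**Fixed number of atoms.** Ref. [1] works in the canonical ensemble, and the theorem carries over to it.

**Corollary.** *Fix $\bar m>0$, and let $\mu$ minimize $\Phi(\mu)-\bar m\mu$. For small $\kappa$, let $L\to\infty$ with $N/(MK_0)\to\bar m$. Then the partition in (ii) exists with canonical probability tending to $1$.*

*Proof.* The convex function $\Phi(\mu')-\bar m\mu'$ tends to $+\infty$ as $\mu'\to\pm\infty$, by (10). Put $\Phi_\kappa=\lim_{L\to\infty}(\beta MK_0)^{-1}\ln Z$. By (i), the convex functions $\Phi_\kappa$ converge to $\Phi$, and hence do so locally uniformly. The equivalence of ensembles [15] gives, for the canonical sum $Z_N$,

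$$\lim_{L\to\infty}(\beta MK_0)^{-1}\ln Z_N=\inf_{\mu'}\,[\Phi_\kappa(\mu')-\bar m\mu']=\Phi(\mu)-\bar m\mu+o(1).$$

So (25) may be divided by $e^{\beta\mu N}Z_N$ instead of $Z$. ∎

## 5. The number of hydrogen atoms in a cluster

We now evaluate (3) for the potential (1). In each case the limit (7) is taken first.

**Low fugacity.** The Mayer series [15] gives $p(\nu)=\rho_0Te^{\beta\nu}(1+O(e^{\beta\nu}))$ as $\nu\to-\infty$, and it may be differentiated termwise. Hence

$$A'=\rho_0(\pi T)^{3/2}e^{\beta\nu}\big(1+O(e^{\beta\nu})\big),\qquad A/A'=T+O(e^{\beta\nu}),\qquad (A/A')'=O(e^{\beta\nu}).$$

Every root of (3) has $\nu<\mu$. For sufficiently negative $\mu$ the root is therefore unique, with $\nu=\mu-\frac32T+O(e^{\beta\mu})$. This gives

$$\mathcal N\simeq\big(\rho_0e^{\beta\mu}\big)^{2/5}\left(\frac{2\pi T}{e\,\gamma\,\delta g^2}\right)^{3/5}\big(1+O(e^{\beta\mu})\big). \tag{26}$$

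In this regime $\epsilon$ does not enter the leading term at all, in contrast with (2).

**Low temperature on a lattice.** Let the nearest-neighbour distance be $1$, so that $v\le0$ on all nonzero lattice vectors. Put $E=-\frac12\sum_{z\ne0}v(z)>0$ and $t=\nu+E$. We have $-E|X|\le H_v\le0$, and a filled cube attains the lower bound up to a boundary term. Therefore

$$\rho_0\max\big\{t_+,\ T\ln(1+e^{\beta\nu})\big\}\le p(\nu)\le\rho_0T\ln(1+e^{\beta t}). \tag{27}$$

Let $A_0=\frac{8\pi}{15}\rho_0t_+^{5/2}$. Then $A\ge A_0$, and for bounded $t$ and $T\le1$,

$$A-A_0\le\rho_0T\int e^{-\beta|t-|y|^2|}\,dy\le CT^2.$$

Replacing $A$ by $A_0$ in (9) gives

$$\varphi_0(m)=(\mu+E)m-\frac35\Big(\frac3{4\pi\rho_0}\Big)^{2/3}m^{8/3}.$$

Thus $\varphi\ge\varphi_0$ everywhere, and $\varphi\le\varphi_0+CT^2$ on compact subsets of $(0,\infty)$.

Fix $\mu>-E$, so that $\Phi\ge\max\varphi_0>0$. The trial value $t=\frac52T\ln m$ gives $\varphi\le Cm(1+|\ln m|)$ for $m\le1$. The trial value $t=\mu+E+1$ gives $\varphi\le-m+Cm^{-3/2}$. Both bounds are uniform in $T\le1$, so $\mathcal M$ stays in a fixed compact subset of $(0,\infty)$.

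On that set $\varphi_0''$ is negative and bounded away from zero. Every point of $\mathcal M$ is therefore within $O(T)$ of the maximizer of $\varphi_0$, and

$$\mathcal N\simeq\Big(\frac{4\pi\rho_0}3\Big)^{2/5}\left(\frac{5(\mu+E)}{4\,\gamma\,\delta g^2}\right)^{3/5}\big(1+O(T)\big). \tag{28}$$

**A jump of the cluster size.** The exceptional values of $\mu$ mentioned in Section 2 do occur.

**Proposition.** *On the simple cubic lattice, at each sufficiently low temperature, there is a value of $\mu$ at which $\mathcal M$ has at least two points. There $\Phi'$, and with it the cluster size, is discontinuous.*

*Proof.* Put $q=e^{-\beta E}$. In this proof, constants are independent of $T$. We first show that $p(-E)\le CTq$.

Let $\partial_z(X)$ count the $x\in X$ with $x+z\notin X$. Then

$$H_v+E|X|=\tfrac12\sum_{z\ne0}|v(z)|\,\partial_z(X).$$

The cubic orbit of each $z$ contains a vector not parallel to $z$. Averaging over the cubic group, we can write the right side as a convex combination of terms $\frac E2(\partial_z+\partial_{z'})$ with $z,z'$ not parallel. By Hölder's inequality, it suffices to bound the statistical sum of one such term.

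That term equals $E/4$ times the total length of the Peierls contours of $X$ in the square lattices $x+\mathbb Zz+\mathbb Zz'$. The contours determine $X$, and at most $C3^k$ contours of length $k$ pass next to a given site. The logarithm of the statistical sum per site is therefore at most $C\sum_{k\ge4}3^kq^{k/4}\le Cq$, as claimed. Together with (27), this gives

$$A(-E)\le\int\min\big(CTq,\ Te^{-\beta|y|^2}\big)\,dy\le Cq.$$

Next consider the function

$$F(m)=(\mu+E)m-\varphi(m)=\max_t\big[tm-m^{-3/2}A(t-E)\big],$$

which does not depend on $\mu$. Define three points by

$$m_a^{5/2}=\tfrac12(\pi T)^{3/2}q,\qquad m_b=q^{6/25},\qquad m_c=2m_b-m_a.$$

For $t\le E$, (27) gives $A\ge Tm_a^{5/2}e^{\beta t}$. The bracket at $m_a$ is then at most $m_a(t-Te^{\beta t})\le-Tm_a$. For $t>E$ and small $T$, the same bound follows from $A\ge A_0$. Thus

$$F(m_a)\le-Tm_a=-\mathrm{const}\cdot T^{8/5}q^{2/5}.$$

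The trial value $t=0$ gives $F(m_b)\ge-Cq^{16/25}$, and $A\ge A_0$ gives $F(m_c)\le Cq^{16/25}$. Since $2/5<16/25$, for small $T$ we have

$$F(m_a)+F(m_c)<2F(m_b).$$

So $m_b$ maximizes $\varphi$ for no value of $\mu$. Choose $\mu$ to minimize $\Phi(\mu)-m_b\mu$. Then $m_b$ lies in the convex hull of $\mathcal M$ but not in $\mathcal M$. Hence $\mathcal M$ has points on both sides of $m_b$. ∎

**Numerical comparison.** On the simple cubic lattice, $\sum|z|^{-6}\approx8.402$ and $\sum|z|^{-12}\approx6.202$ [18], so $E\approx1.10\,\epsilon$. At $\mu=0$, where the fugacity term omitted in Ref. [1] vanishes, (28) becomes

$$\mathcal N\approx2.15\left(\frac{\epsilon}{\gamma\,\delta g^2}\right)^{3/5}. \tag{29}$$

The coefficient in (2) is $(11/720)^{3/5}\approx0.08$. Equation (26) of Ref. [1], from which (2) is deduced, actually gives $(720/11)^{3/5}\approx12.3$. Neither agrees with (29).

The parameters chosen in Ref. [1] give $\epsilon/(\gamma\,\delta g^2)\approx4.7$. The two coefficients just mentioned then yield about $0.2$ and $31$ atoms, rather than the reported $52$, while (29) yields about $5$. This ratio is too small for the asymptotic theory to be relied upon, so we do not offer the last number as a prediction for the crystal.

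## 6. Concluding remarks

The clusters postulated in Ref. [1] do form in the model (1) with a long-range cutoff, at every fixed temperature, once the harmonic term is weak enough. Their number is fixed by the densest packing of spheres of diameter $\Lambda$. This explains why their size can be found by optimizing a single cluster at a fixed number of clusters.

The exponent $3/5$ is correct at fixed chemical potential. The coefficient in (2) must be replaced by (3), which depends on the temperature and the chemical potential and can be discontinuous. The clusters have the profile (11), which in general is not uniform.

The results are asymptotic, and no rate of convergence in $\kappa$ is given. We have proved that the clusters have close-packing density, but not that their centres have long-range crystalline order. Finally, the harmonic term has been taken as part of the model. Nothing here bears on the physical origin proposed for it in Ref. [1], or on the assignment of the infrared submaxima made there.

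## References

[1] V. Krasnoholovets, *Collective dynamics of hydrogen atoms in the KIO$_3\cdot$HIO$_3$ crystal dictated by a substructure of the hydrogen atoms' matter waves*, arXiv:cond-mat/0108417.

[2] E. D. Belotsky and B. I. Lev, *Theor. Math. Phys.* **60**, 120 (1984); in Russian.

[3] B. I. Lev and A. Ya. Zhugaevich, *Phys. Rev. E* **57**, 6460 (1998).

[4] V. Krasnoholovets and B. Lev, *Cond. Matt. Phys.* **6**, 67 (2003); arXiv:cond-mat/0210131.

[5] J. L. Lebowitz and O. Penrose, *J. Math. Phys.* **7**, 98 (1966).

[6] D. J. Gates and O. Penrose, *Commun. Math. Phys.* **15**, 255 (1969).

[7] C. N. Likos, A. Lang, M. Watzlawek and H. Löwen, *Phys. Rev. E* **63**, 031206 (2001).

[8] C. N. Likos, B. M. Mladek, D. Gottwald and G. Kahl, *J. Chem. Phys.* **126**, 224502 (2007).

[9] A. Sütő, *Commun. Math. Phys.* **305**, 657 (2011).

[10] S. Jansen, W. König and B. Metzger, *Ann. Appl. Probab.* **25**, 930 (2015).

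[11] G. M. Graf and D. Schenker, *Commun. Math. Phys.* **174**, 215 (1995).

[12] C. Marchioro and E. Presutti, *Commun. Math. Phys.* **27**, 146 (1972).

[13] M. Jex, M. Lewin and P. Madsen, *Classical density functional theory: the local density approximation*, arXiv:2310.18028.

[14] T. S. Motzkin and E. G. Straus, *Canad. J. Math.* **17**, 533 (1965).

[15] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chs. 2–4.

[16] D. Ruelle, *Commun. Math. Phys.* **18**, 127 (1970).

[17] T. C. Hales, *Ann. of Math.* **162**, 1065 (2005).

[18] J. E. Jones and A. E. Ingham, *Proc. R. Soc. London A* **107**, 636 (1925).
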